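\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bls}{\mathcal{B}}
\newcommand{\cle}{\mathrm{CLE}}
\newcommand{\cro}{\mathrm{Cross}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fill}{Fill}

\begin{document}

\title[A short proof of the crossing estimates for simple CLE]
{A short proof of the crossing estimates for simple conformal loop ensembles}
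\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bai and Wan showed that the number of crossings of an annulus or a quad by a
non-nested $\cle_\kappa(\Omega)$, $\frac83<\kappa\le4$, has a super-exponential
tail, uniformly in $\Omega$. We give a short proof of their theorem. In the
Brownian loop soup, small loops are handled by a zero--one law and the BK
inequality. Large loops are handled by the fact that a Brownian arc encloses a
positive area.
\end{abstract}

\maketitle

\section{Introduction}

Bounds on the number of times a random curve traverses an annulus are a basic
tool in the study of planar scaling limits. This paper concerns such a bound for
the simple conformal loop ensembles, due to Bai and Wan \cite{BW}: for a fixed
annulus, the probability of $n$ crossings is smaller than any exponential in $n$.
Together with \cite{Dub,BC}, their bound yields the convergence of cylindrical
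probabilities of double-dimer loops to those of $\cle_4$. Our purpose is to derive
it from the loop-soup construction by elementary arguments.

\subsection{Background on CLEs}

The ensembles $\cle_\kappa$ were defined by Sheffield \cite{Sh}. For
$\kappa\in(\frac83,4]$ and a simply connected domain $\Omega\ne\C$, the non-nested
$\cle_\kappa(\Omega)$ is a random countable family of disjoint simple loops in
$\Omega$, none surrounding another, whose law is conformally invariant. Sheffield
and Werner \cite{SW} identified it with the outer boundaries of the outermost
clusters in the Brownian loop soup of Lawler and Werner \cite{LW}.

Crossing estimates have been drawn from this description since its beginning. By
the BK inequality, the number of disjoint chains of Brownian loops across an
annulus has an exponential tail \cite[Lemma 9.6]{SW}. For CLE crossings there is a
further difficulty, because one Brownian loop can take part in many of them.
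Dub\'edat \cite[proof of Lemma 21]{Dub} dealt with it by a Beurling estimate and
obtained a bound $c_1(c_2r/R)^{\beta n}$ for an annulus of radii $r<R$.
Super-exponential decay at fixed $R/r$ was established in \cite{BW}. On the lattice
side, Gaussian tails for traversals by double-dimer loops have recently been
obtained by transfer matrices, see \cite[Proposition 4.9]{Li}.

\subsection{Super-exponential crossing estimates}

Let $\HH$ be the upper half-plane and $A(r,R)=\{z:r<|z|<R\}$. We write
$\cro_{A(r,R)}(\cle_\kappa(\Omega))$ for the largest number of disjoint arcs of
loops of the non-nested $\cle_\kappa(\Omega)$ that connect the two boundary circles
of $A(r,R)$.

\begin{theorem}[{\cite[Theorem 1.1]{BW}}]\label{thm:main}
Let $\kappa\in(\frac83,4]$, $0<r<R$ and $s>0$. There is a finite constant $C$,
depending only on $\kappa$, $s$ and $R/r$, such that for every simply connected
domain $\Omega\subseteq\HH$ and every $n\ge1$,
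\[
\PP\big[\cro_{A(r,R)}(\cle_\kappa(\Omega))\ge n\big]\le Cs^n .
\]
\end{theorem}

\begin{remark}
No result of \cite{BW} is used below. The two proofs compare as follows.
\begin{itemize}
\item We take from \cite{BW} the plan of counting the components cut out of the
filled clusters by the annulus, of splitting the soup according to diameter, and of
summing over large loops by Campbell's formula.
\item In \cite{BW} the diameter cutoff is fixed, and the small loops are controlled
by a recursive inequality involving conformal maps of sectors (Sections 3.3 and 3.4
there). Here the cutoff depends on $s$, and one application of the BK inequality
is enough. The qualitative fact behind this, that a macroscopic cluster cannot be
built from arbitrarily small loops, is not new: see van de Brug, Camia and Lis
\cite[Section 4]{BCL}. We include a proof in the form we need.
\item In \cite{BW} the large loops are controlled by an excursion decomposition,
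Fomin's identity and a determinant estimate. Here we use that the arcs to be counted
have disjoint \emph{fillings}, so that most of them enclose very little area.
\item Like \cite{BW}, we give no explicit rate of decay and do not bound the
crossing number of the nested ensemble.
\end{itemize}
\end{remark}

The proof applies directly to quads. A \emph{quad} $Q=(V;S_0,S_2)$ in a simply
connected domain consists of two crosscuts $S_0,S_2$ and the part $V$ of the domain
between them. The crosscuts are required to be disjoint, endpoints included (in the
sense of prime ends). A \emph{crossing} of $Q$ is a simple arc with one endpoint on
$S_0$, the other on $S_2$, and all its other points in $V$. Let $\cro_Q$ be the
largest number of disjoint crossings contained in loops of the ensemble, and let
$m(Q)$ be the extremal distance between $S_0$ and $S_2$ in $V$.

\begin{corollary}[{\cite[Corollary 1.3]{BW}}]\label{cor:quad}
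Let $\kappa\in(\frac83,4]$ and $m_0,s>0$. There is a finite $C=C(\kappa,m_0,s)$ such
that for every simply connected $\Omega\neq\C$, every quad $Q$ in $\Omega$ with
$m(Q)\ge m_0$ and every $n\ge 1$,
\[
\PP\big[\cro_Q(\cle_\kappa(\Omega))\ge n\big]\le Cs^n .
\]
\end{corollary}

Section \ref{sec:prelim} sets up the notation, states the results we quote and
outlines the argument. Section \ref{sec:comp} reduces the problem to two counts, one
for small loops and one for large loops, and estimates the first. Section
\ref{sec:main} estimates the second and proves Theorem \ref{thm:main}. Corollary
\ref{cor:quad} is proved in Section \ref{sec:quad}.

\section{Notation and Preliminaries}\label{sec:prelim}

\subsection{Chains, clusters and fillings}

We write $B(z,\rho)$ for the open disk of center $z$ and radius $\rho$, and
$\D=B(0,1)$. The \emph{filling} $\Fill(K)$ of a compact set $K\subset\C$ is the
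complement of the unbounded component of $\C\setminus K$. It is increasing in $K$,
its boundary is contained in $K$, and it is connected if $K$ is. If $K$ lies in an
open or closed Jordan domain, so does $\Fill(K)$, since the complement of that domain
is connected and unbounded.

A \emph{chain} is a finite sequence of loops in which consecutive loops intersect.
In a given family of loops, two loops belong to the same \emph{cluster} if some chain
contains both. In geometric statements, a chain or a cluster stands for the union of
its loops. The filling of a cluster $\mathcal C$ is $\Fill(\overline{\mathcal C})$,
and a cluster is \emph{outermost} if it lies in the filling of no other cluster.

\subsection{The loop-soup construction of CLE}

Let $\PP_{z,t}$ be the law of the planar Brownian bridge $\ell:[0,t]\to\C$ from $z$
to $z$. The Brownian loop measure \cite{LW} is
\begin{equation}\label{eq:mu}
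\mu=\int_{\C}d^2z\int_0^\infty\frac{dt}{2\pi t^2}\,\PP_{z,t}.
\end{equation}
The loop soup $\bls$ of intensity $\lambda$ is the Poisson process with intensity
measure $\lambda\mu$. Its law is invariant under translations and Brownian scaling.
We write $\bls(\Omega)$ for the set of its loops that are contained in $\Omega$.

\begin{theorem}[Sheffield--Werner {\cite[Theorems 1.5 and 1.6, Sections 2.2 and 9]{SW}}]
\label{thm:SW}
For each $\kappa\in(\frac83,4]$ there is $\lambda>0$ such that the following holds
for every simply connected domain $\Omega\subseteq\D$. Almost surely, the fillings of
the outermost clusters of $\bls(\Omega)$ are pairwise disjoint closed Jordan domains
contained in $\Omega$, and each loop of $\bls(\Omega)$ lies in one of them. Any given
point of $\Omega$ is almost surely interior to one of them. Their boundaries have the
law of the non-nested $\cle_\kappa(\Omega)$.
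\end{theorem}

(In \cite{SW} each Brownian loop is replaced by its outer boundary, which does not
change these fillings.) From now on $\kappa$ and $\lambda$ are fixed, and
$\cle_\kappa(\Omega)$ is constructed from $\bls$ in this way.

We use two general facts about Poisson processes.
\begin{itemize}
\item \emph{The BK inequality} \cite{vdB}. For a marked Poisson process on a bounded
region and an increasing event $E$, the probability that $E$ occurs $n$ times
disjointly is at most $\PP[E]^n$.
\item \emph{Campbell's formula} \cite[Section 3.2]{Kin}. For a Poisson process $\Pi$
with intensity measure $\nu$ and a measurable $f\ge0$, we have
$\log\EE\exp\big(\sum_{x\in\Pi}f(x)\big)=\int(e^f-1)\,d\nu$.
\end{itemize}

\subsection{Outline of the proof}\label{sec:outline}

We work in the unit disk, with two lengths $0<\eps<d$. The length $d$ is set by the
quad to be crossed, and $\eps$ is chosen at the end. A loop is \emph{small} if its
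diameter is at most $\eps$, and \emph{large} otherwise.

An \emph{arc} of a path $\gamma:[0,t]\to\C$ is the image of a closed subinterval of
$[0,t]$. Define
\begin{align*}
N_\eps(\gamma)&:=\text{the largest number of arcs of $\gamma$ of diameter $>\eps$
with pairwise disjoint fillings},\\
X_\eps&:=\text{the largest number of chains of small loops of $\bls(\D)$,}\\
&\qquad\text{each chain of diameter $\ge d$, and no two sharing a loop},\\
Y_\eps&:=\sum_{\ell\in\bls(\D)}N_\eps(\ell).
\end{align*}
Small loops contribute nothing to $Y_\eps$.

We first show that the crossing number is at most $2X_\eps+2Y_\eps$ (Lemma
\ref{lem:comp}). This bound does not involve $\Omega$, which accounts for the
uniformity in Theorem \ref{thm:main}. Next, $X_\eps$ has a geometric tail whose ratio
tends to $0$ with $\eps$ (Lemma \ref{lem:small}). Finally, for every fixed $\eps$, all
exponential moments of $Y_\eps$ are finite (Lemma \ref{lem:large}). It then suffices
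to choose $\eps$ small in terms of $s$.

\section{Crossing Components and Chains of Small Loops}\label{sec:comp}

\subsection{Crossing components}

\begin{lemma}\label{lem:comp}
Let $0<\eps<d$, let $Q=(V;S_0,S_2)$ be a quad in $\D$ with $\dist(S_0,S_2)\ge6d$, and
let $\Omega\subseteq\D$ be a simply connected domain. Then almost surely
\[
\cro_Q(\cle_\kappa(\Omega))\le 2X_\eps+2Y_\eps .
\]
\end{lemma}

\begin{proof}
Take $n$ disjoint crossings of $Q$ by $\cle_\kappa(\Omega)$ and delete their
endpoints. Each of them lies on the boundary of the filling $F$ of an outermost
cluster, and hence in one connected component $D$ of $F\cap V$. Let $m$ be the number
of components obtained in this way. They are pairwise disjoint. Since $F$ is
homeomorphic to a closed disk, each such $D$ is relatively open in $F$, and
$D\setminus\partial F$ is connected and dense in $D$.

\smallskip
\noindent\emph{Step 1: $n\le 2m$.}
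Suppose that $D$ contains three of the crossings. One of the three, say $\eta$,
separates the other two in the Jordan domain $V$. The set $D\setminus\partial F$ is
dense in $D$, so it meets both components of $V\setminus\eta$. But it is connected and
avoids $\eta\subset\partial F$, a contradiction.

\smallskip
\noindent\emph{Step 2: Each of the $m$ components contains either}
\begin{itemize}
\item[(a)] \emph{a chain of small loops of $\bls(\Omega)$ whose union has diameter at
least $d$, or}
\item[(b)] \emph{the filling of an arc of diameter $>\eps$ of a loop of
$\bls(\Omega)$.}
\end{itemize}
Let $D\subset F=\Fill(\overline{\mathcal C})$ contain the crossing $\eta$, and choose
$z\in\eta$ equidistant from $S_0$ and $S_2$. The convex set $B(z,3d)\cap\D$ avoids
$S_0\cup S_2$, so it lies in $V$. As $z\in\partial F\subset\overline{\mathcal C}$ and
$D$ is open in $F$, some loop $\ell_0$ of $\mathcal C$ passes through a point
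$w\in D\cap B(z,d)$. Then $F\cap B(w,2d)\subset V$, and therefore
\begin{equation}\label{eq:local}
\text{a connected subset of $F\cap B(w,2d)$ that meets $D$ is contained in $D$.}
\end{equation}
The endpoints of $\eta$ belong to $\overline{\mathcal C}$ and are at distance more than
$2d$ from $w$. Hence $\mathcal C$ contains a chain $\ell_0,\ell_1,\dots,\ell_k$ with
$\ell_k\not\subset B(w,d)$. Let $\ell_j$ be the first of these loops that is large or
is not contained in $B(w,d)$. By \eqref{eq:local} the loops before $\ell_j$ lie in
$D$, so $\ell_j$ passes through a point $x\in D\cap B(w,d)$. (If $j=0$, take $x=w$.)

If $\ell_j$ is small, it lies in $B(w,2d)$ and thus in $D$. The chain
$\ell_0,\dots,\ell_j$ contains $w$ and leaves $B(w,d)$, so (a) holds.

If $\ell_j$ is large, let a time interval grow continuously from an instant at which
$\ell_j$ visits $x$. This produces an arc through $x$ with diameter in $(\eps,d)$,
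which lies in $D$ by \eqref{eq:local}. Its filling is connected and is contained in
each of the Jordan domains $F$ and $V$. So the filling lies in $D$, and (b) holds.

\smallskip
\noindent\emph{Step 3: Counting.}
The components are disjoint and $\bls(\Omega)\subseteq\bls(\D)$. Thus at most $X_\eps$
of them satisfy (a), and each loop $\ell$ accounts for (b) in at most $N_\eps(\ell)$
of them. Hence $m\le X_\eps+Y_\eps$.
\end{proof}

\subsection{Chains of small loops}

\begin{lemma}\label{lem:small}
Fix $d>0$ and put $p(\eps)=\PP[X_\eps\ge1]$. Then $\PP[X_\eps\ge n]\le p(\eps)^n$ for
all $n\ge 1$, and $p(\eps)\to0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
The loops rooted in $\D$ with duration at least $h>0$ form a marked Poisson process of
finite intensity. Apply the BK inequality to this process and let $h\to0$. Since
chains are finite, this gives the first assertion.

By Theorem \ref{thm:SW} there is $a\in(0,\frac12)$ such that, with positive
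probability, the filling $F$ of some outermost cluster of $\bls(\D)$ satisfies
\begin{equation}\label{eq:F}
B(0,a)\subset F\subset B(0,1-a).
\end{equation}
Let $T_\eps(z,\rho)$ be the event that some chain of loops of the whole-plane soup
$\bls$, each loop of diameter at most $\eps$, meets $B(z,a\rho)$ and is not contained
in $B(z,\rho)$. As $\eps\downarrow0$ these events decrease to an event $T(z,\rho)$,
whose probability does not depend on $z$ or $\rho$. The families
$\{\ell\in\bls:2^{-k-1}<\diam\ell\le2^{-k}\}$, $k\ge0$, are independent, and
$T(z,\rho)$ is a tail event for them. So its probability is $0$ or $1$.

Suppose that \eqref{eq:F} holds and $\eps<a$. A small loop of $\bls$ that meets $F$ lies
in $\D$, hence in one of the disjoint fillings of Theorem \ref{thm:SW}, hence in $F$.
A chain of small loops that meets $B(0,a)$ therefore stays in $F$, and $T_\eps(0,1)$
fails. It follows that $\PP[T(z,\rho)]=0$ for all $z$ and $\rho$.

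Now cover $\D$ by finitely many disks $B(z_i,ad/3)$. A chain in $\D$ of diameter at
least $d$ meets one of them and is not contained in the corresponding $B(z_i,d/3)$.
Thus $p(\eps)\le\sum_i\PP[T_\eps(z_i,d/3)]\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

It remains to treat the large loops. We begin with a planar Brownian motion $W$. Write
$\PP_z$ for its law when started from $z$, and $\tau$ for its exit time from $\D$.

\begin{lemma}\label{lem:BM}
For all $\eps,\theta>0$, we have
$\sup_{z\in\D}\EE_z\big[\exp\big(\theta N_\eps(W|_{[0,\tau]})\big)\big]<\infty$.
\end{lemma}

\begin{proof}
Let $\sigma_0=0$ and
$\sigma_k=\inf\{t>\sigma_{k-1}:|W_t-W_{\sigma_{k-1}}|=\eps/3\}$. Call
$W[\sigma_{k-1},\sigma_k]$ the $k$-th \emph{piece}, and let $a_k$ be the area of its
filling. By the strong Markov property the $a_k$ are i.i.d., with a law that does not
depend on $z$.

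We have $a_1>0$ almost surely. Indeed, consider the event that $W$, stopped at distance
$\rho$ from its starting point, has a filling with non-empty interior. Its probability
is positive, because $W$ can closely follow a curve that crosses itself, and does not
depend on $\rho$, by scaling. These events decrease as $\rho\downarrow0$, so by
Blumenthal's zero--one law the probability is $1$.

Let $K=\max\{k:\sigma_k\le\tau\}$. The increments $W_{\sigma_k}-W_{\sigma_{k-1}}$ are
independent, and each has real part at least $\eps/6$ with probability $\frac13$. A run
of more than $12/\eps$ such increments takes $W$ out of $\D$. Hence
$\PP_z[K>k]\le C_0e^{-ck}$ for all $k$, with $C_0,c>0$ depending only on $\eps$.

The union of two consecutive pieces has diameter at most $\eps$, so an arc of diameter
$>\eps$ contains a whole piece. Thus if $N_\eps(W|_{[0,\tau]})\ge2n$, then $2n$ of the
first $K$ pieces have disjoint fillings. These fillings lie in $\overline\D$, so at
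least $n$ of them have area at most $\pi/n$. For any integer $L\ge1$, a union bound over
the $n$-element subsets of $\{1,\dots,Ln\}$ gives
\[
\PP_z\big[N_\eps(W|_{[0,\tau]})\ge2n\big]
\le\PP_z[K>Ln]+\binom{Ln}{n}\PP[a_1\le\pi/n]^n
\le C_0e^{-cLn}+\big(2^L\,\PP[a_1\le\pi/n]\big)^n .
\]
Choose $L$ with $cL>2\theta$. Since $\PP[a_1\le\pi/n]\to0$, the right-hand side is at
most $(C_0+1)e^{-cLn}$ for all $n$ beyond a threshold that does not depend on $z$. The
lemma follows.
\end{proof}

\begin{lemma}\label{lem:large}
For all $\eps,\theta>0$, we have $\EE[e^{\theta Y_\eps}]<\infty$.
\end{lemma}

\begin{proof}
Let $\ell'$ and $\ell''$ be the restrictions of a bridge $\ell$ of duration $t$ to
$[0,t/2]$ and $[t/2,t]$. Of any family of disjoint time intervals, at most one contains
$t/2$. So $N_\eps(\ell)\le N_\eps(\ell')+N_\eps(\ell'')+1$, and
\[
e^{2\theta N_\eps(\ell)}\le
\tfrac12e^{2\theta}\big(e^{4\theta N_\eps(\ell')}+e^{4\theta N_\eps(\ell'')}\big).
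\]
Under $\PP_{z,t}$, the path $\ell'$ and the time reversal of $\ell''$ have the same law.
Its density with respect to the law of $W|_{[0,t/2]}$ under $\PP_z$ is
$2\exp(-|W_{t/2}-z|^2/t)\le2$. By Lemma \ref{lem:BM},
\[
M:=\sup_{z\in\D,\,t>0}\EE_{z,t}\big[e^{2\theta N_\eps(\ell)};\,\ell\subset\D\big]
\le2e^{2\theta}\sup_{z\in\D}\EE_z\big[e^{4\theta N_\eps(W|_{[0,\tau]})}\big]<\infty .
\]
Since $N_\eps$ vanishes on small loops, Campbell's formula, \eqref{eq:mu} and the
Cauchy--Schwarz inequality give
\[
\log\EE[e^{\theta Y_\eps}]
=\lambda\int_{\{\ell\subset\D\}}\big(e^{\theta N_\eps(\ell)}-1\big)\,d\mu(\ell)
\le\frac{\lambda\sqrt M}{2}\int_0^\infty\PP_{0,t}[\diam\ell>\eps]^{1/2}\,\frac{dt}{t^2}.
\]
By scaling and Markov's inequality,
$\PP_{0,t}[\diam\ell>\eps]\le\min\{1,\,t^4\eps^{-8}\,\EE_{0,1}[(\diam\ell)^8]\}$.
The last integral is therefore finite.
\end{proof}

\begin{proposition}\label{prop:disk}
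For all $d,s>0$ there is a finite $C=C(\kappa,d,s)$ such that
\[
\PP\big[\cro_Q(\cle_\kappa(\Omega))\ge n\big]\le Cs^n
\]
for every $n\ge1$, every simply connected domain $\Omega\subseteq\D$ and every quad $Q$
in $\D$ with $\dist(S_0,S_2)\ge6d$.
\end{proposition}

\begin{proof}
We may assume $s<1$. By Lemma \ref{lem:small}, we can choose $\eps\in(0,d)$ with
$p(\eps)\le s^4$. Put $\theta=4\log(1/s)$. By Lemmas \ref{lem:comp} and
\ref{lem:small} and Markov's inequality,
\[
\PP\big[\cro_Q(\cle_\kappa(\Omega))\ge n\big]
\le\PP[X_\eps\ge n/4]+\PP[Y_\eps\ge n/4]
\le\big(1+\EE[e^{\theta Y_\eps}]\big)\,s^n .
\]
The prefactor depends only on $\kappa,d,s$, and it is finite by Lemma \ref{lem:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\varphi(z)=(z-ir)/(z+ir)$ sends $\HH$ onto $\D$. It sends the upper half-circles
of radii $r$ and $R$ to disjoint crosscuts $S_0,S_2$, whose distance depends only on
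$R/r$. Every arc in $\HH$ that connects the two boundary circles of $A(r,R)$ has a subarc
whose image is a crossing of the quad $(\varphi(A(r,R)\cap\HH);S_0,S_2)$. By conformal
invariance, the theorem follows from Proposition \ref{prop:disk} applied to the domain
$\varphi(\Omega)$, with $d=\dist(S_0,S_2)/6$.
\end{proof}

\section{Proof of Corollary \ref{cor:quad}}\label{sec:quad}

We only need a conformal map of $\Omega$ onto $\D$ that keeps $S_0$ and $S_2$ apart. By
conformal invariance, assume that $\Omega=\HH$, that $\infty$ is an endpoint of $S_2$,
that $0$ is an endpoint of $S_0$, and that $\max_{z\in S_0}|z|=1$. Let
$\delta=\dist(S_0,S_2)$, attained at $x_0\in S_0$.

Suppose that $\delta<\frac12$. For $\delta<\rho<\frac12$, the circle
$\partial B(x_0,\rho)$ meets both $S_0$ and $S_2$, and its intersection with
$\overline\HH$ is connected. It therefore contains a crossing of $Q$, except possibly for
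the one radius at which it is tangent to $\mathbb R$. The comparison principle for
extremal length \cite[Chapter 4]{Ahl} gives $m(Q)\le2\pi/\log(1/(2\delta))$. So in all
cases $\delta\ge\delta_0:=\frac12e^{-2\pi/m_0}$.

Let $\psi(z)=(z-i)/(z+i)$. For $x\in S_0$ and $y\in S_2\setminus\{\infty\}$ we have
$|x+i|\le2$, and hence
\[
|\psi(x)-\psi(y)|=\frac{2|x-y|}{|x+i|\,|y+i|}\ge\frac{|x-y|}{2+|x-y|}
\ge\frac{\delta_0}{2+\delta_0}.
\]
Proposition \ref{prop:disk}, applied to the quad $\psi(Q)$ and the domain $\D$ with
$6d=\delta_0/(2+\delta_0)$, completes the proof. \qed

\end{document}
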